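\documentclass[a4paper,11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathbf A}
\newcommand{\HH}{\mathbf H}
\newcommand{\n}{\mathbf n}
\newcommand{\NN}{\mathbf N}
\newcommand{\V}{\mathbf V}
\newcommand{\B}{\mathbf B}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{A direct blow-up approach for Willmore flows:\\
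A short proof of the dichotomy for the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blatt and Schlierf showed that, below an explicit energy threshold, the Willmore
flow of a clamped genus-zero surface exists for all time and either converges or
subconverges to a noncompact Willmore surface. We give a short proof of their
theorem. Blowing up at the scale set by the first three derivatives of the
curvature reduces the parabolic analysis to Schauder estimates for a scalar
equation. A conservation law replaces boundary $\varepsilon$-regularity, and
embeddedness makes the compactness theory elementary. The proof also shows that
a flow with bounded image converges without reparametrization.
\end{abstract}

\section{Introduction and main results}

For a smooth immersion $f$ of an oriented surface $\Sigma$ into $\R^3$, we write
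$g$ for the induced metric, $\mu$ for the area measure and $\n$ for the unit
normal. We put $\A_{ij}=\langle\partial_{ij}f,\n\rangle$,
$\HH=\operatorname{tr}_g\A$ and $\A^0=\A-\frac12\HH g$, so that
$\Delta f=\HH\n$. A subscript indicates the immersion when necessary. The
Willmore energy and the normal speed of its gradient flow are
\[
 \W(f)=\frac14\int_\Sigma\HH^2\dd\mu,\qquad
 \V=-\frac12\big(\Delta\HH+|\A^0|^2\HH\big),
\]
and $f$ is a \emph{Willmore immersion} if $\V=0$.

For closed surfaces, energy below $8\pi$ forces embeddedness \cite{LY}, a fact
which also follows from Simon's monotonicity formula \cite{Sim93}. Below the same
level, all Willmore spheres are round \cite{Bry}. Kuwert and Sch\"atzle
\cite{KS01,KS02,KS04} combined these facts with localized integral estimates and
a removability theorem to prove convergence of the flow of spheres with energy at
most $8\pi$. The \L ojasiewicz--Simon inequality \cite{Sim83} was applied to the
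Willmore flow in \cite{CFS}, and to a free boundary version of it in \cite{DRSS}.

Throughout, $\Sigma$ is compact and connected, with $\partial\Sigma\ne\emptyset$.
We fix a smooth embedding $\gamma\colon\partial\Sigma\to\R^3$ with image $\Gamma$
and a smooth unit normal field $\NN$ along $\Gamma$. With $\eta$ the outer unit
conormal, the Dirichlet conditions are
\begin{equation}\label{eq:bc}
 f=\gamma,\qquad \partial_\eta f=\NN\circ\gamma\qquad\text{on }\partial\Sigma.
\end{equation}
For the stationary problem, see \cite{Sch10,NP} on existence and \cite{Pal,DA} on
uniqueness. The flow of cylinders of revolution is treated in \cite{Schl}. The
result for general genus-zero surfaces is due to Blatt and Schlierf \cite{BS},
whose proof is the only earlier one that we know.

\subsection{The Dirichlet Willmore flow: main result}

Let $f\colon[0,T)\times\Sigma\to\R^3$ be a smooth solution of
\begin{equation}\label{eq:flow}
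 \partial_tf=\V\n,\qquad f(0)=f_0,\qquad f(t)\text{ satisfies \eqref{eq:bc}}.
\end{equation}
It is \emph{maximal} if it has no smooth extension to a longer time interval.
On $\partial\Sigma$ we have $\V=0$ and $\nabla\V=-\partial_t\n=0$. The first
variation therefore has no boundary terms, and
\begin{equation}\label{eq:energy}
 \frac{\mathrm d}{\mathrm dt}\W(f(t))=-\int_\Sigma\V^2\dd\mu .
\end{equation}
The energy threshold involves the function
\[
 \B(z)=\int_\Gamma\frac{\langle\NN(x),x-z\rangle}{|x-z|^2}\dd\mathcal H^1(x),
 \qquad z\in\R^3,
\]
whose integrand is bounded for each fixed $z$, including $z\in\Gamma$.
A noncompact surface has genus zero if all its compact subsurfaces do. We use the
notion of convergence of \cite{BS}.

\begin{definition}\label{def:conv}
Pointed immersions $(f_j,p_j)$ of $\Sigma$ \emph{converge} to a pointed immersion
$(\hat f,\hat p)$ of $\hat\Sigma$ if there are an exhaustion of $\hat\Sigma$ by
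open sets $\hat\Omega_j\Subset\hat\Omega_{j+1}$ and diffeomorphisms $\phi_j$ of
$\hat\Omega_j$ onto open sets $\Omega_j\subset\Sigma$ containing $p_j$ such that:
$\phi_j(\hat\Omega_j\cap\partial\hat\Sigma)=\Omega_j\cap\partial\Sigma$;
$\phi_j^{-1}(p_j)\to\hat p$; $f_j\circ\phi_j\to\hat f$ locally smoothly up to the
boundary; and, for each $R$, the set $\Omega_j$ eventually contains the intrinsic
ball of radius $R$ about $p_j$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $\Sigma$ has genus zero, that $f$ is a maximal solution of
\eqref{eq:flow}, and that
\begin{equation}\label{eq:threshold}
 \W(f_0)\le\min\Big\{8\pi-2\sup_{\R^3}\B,\ 4\pi-2\sup_\Gamma\B\Big\}.
\end{equation}
Then $T=\infty$, the curvature $\A$ is bounded on $[0,\infty)\times\Sigma$, and
exactly one of the following holds.
\begin{enumerate}[(a)]
\item For some $t_j\nearrow\infty$ and $p_j\in\Sigma$, the sequence
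$(f(t_j),p_j)$ converges to $(\hat f,\hat p)$, where
$\hat f\colon\hat\Sigma\to\R^3$ is a proper Willmore immersion with bounded
curvature of a complete noncompact surface of genus zero. The boundary
$\partial\hat\Sigma$ is nonempty, $\hat f$ embeds it into $\Gamma$, and
$\partial_\eta\hat f=\NN\circ\hat f$ there.
\item As $t\to\infty$, $f(t)$ converges in $C^\infty(\Sigma,\R^3)$ to a Willmore
immersion satisfying \eqref{eq:bc}.
\end{enumerate}
Case (b) holds if and only if $f$ is bounded, and it always holds if
$\W(f_0)\le4\pi$.
\end{theorem}

This contains \cite[Theorem~1.1]{BS}, where the convergence in (b) is stated up
to reparametrization. Examples in \cite{BS} show that (a) does occur and that
the last threshold $4\pi$ is optimal.

\subsection{Proof strategy: Third-order blow-up and a conservation law}

We keep the geometric plan of \cite{BS}. A singularity produces a nonflat
Willmore surface, which the monotonicity formula and the results of
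\cite{KS04,Bry} exclude. If it has a boundary, one first shows that $\HH=0$ there
and reflects. The implementation differs in four respects.

\emph{The blow-up scale.} We rescale according to
\begin{equation}\label{eq:Lambda}
 \Lambda=\max_{0\le k\le3}|\nabla^k\A|^{1/(k+1)}.
\end{equation}
A bound on $\Lambda$ controls $\V$ and $\nabla\V$. Local graph representations
then persist in time and are already bounded in a Schauder class. Since the
blow-up is flat, it also contradicts the normalization $\Lambda=1$. Hence we never
have to construct a solution from a curvature bound alone. This removes the
isothermal atlas, the smooth reference surface, the DeTurck system, weighted
maximal regularity and geometric uniqueness from the proof. Normalizing a higher
norm in this way is a known device; see White \cite{Whi} for mean curvature flow.

\emph{The centre in the monotonicity formula.} For a proper immersion
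$f\colon S\to\R^3$, let $\theta(f,z)$ count the preimages of $z$, boundary points
having weight $\frac12$, and put
\begin{equation}\label{eq:m}
 \mathcal D(f,z)=\frac14\int_S\Big(\HH+4\frac{\langle f-z,\n\rangle}{|f-z|^2}\Big)^2\dd\mu,
 \qquad \m(f,z)=4\pi\theta(f,z)+\mathcal D(f,z).
\end{equation}
These quantities are invariant under similarities. Under \eqref{eq:bc}, Simon's
formula says that
\begin{equation}\label{eq:mWB}
 \m(f,z)=\W(f)+2\B(z),
\end{equation}
see Lemma~\ref{lem:mono}. For boundary blow-ups we take $z$ on $\Gamma$ and apply
Fatou's lemma to $\mathcal D$, so the jump of $\B$ across $\Gamma$ plays no role.
The same identity shows that the surfaces are uniformly embedded. Limits can
therefore be taken as subsets of $\R^3$.

\emph{The boundary condition $\HH=0$.} In \cite{BS} this is deduced from a
Pohozaev identity in the spirit of \cite{Pal,DA}, with error terms controlled by a
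boundary $\varepsilon$-regularity theorem. We use only the conservation law for
translations, which is known from \cite{KS04,Riv}, and move all derivatives of
$\HH$ onto a cutoff function. Then $\A\in L^2$ and quadratic area growth suffice.

\emph{The dichotomy.} We distinguish bounded from unbounded flows. A bounded
flow is precompact up to reparametrization, so a \L ojasiewicz--Simon inequality
holds at all late times, as in \cite{Jen}. No stability theorem is needed.

Besides textbook material, we quote four published results: linear Schauder
theory (Theorem~\ref{thm:schauder}), the theorems of Kuwert--Sch\"atzle and of
Bryant (Theorem~\ref{thm:KSB}), and an abstract gradient inequality
(Theorem~\ref{thm:LS}). No result of \cite{BS} is used. We do not recover its
lifespan estimate for $C^{1+\alpha}$ data, or its construction of blow-ups without
\eqref{eq:threshold}.

\subsection{Structure of the article}

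Section~\ref{sec:charts} treats graph charts and compactness, and
Section~\ref{sec:parabolic} treats smoothing and continuation of the flow.
Section~\ref{sec:main} excludes blow-ups and proves Theorem~\ref{thm:main}. The
graph equation and the monotonicity formula are collected in
Appendices~\ref{app:graph} and~\ref{app:mono}, which do not depend on the rest.

\section{Graph charts with uniform estimates and compactness}\label{sec:charts}

From now on $\Sigma$ has genus zero, and we regard it as a compact smooth domain
in $\R^2$. We write $d$ for the intrinsic distance, $U_r(p)$ for intrinsic balls
and $B_r(z)$ for Euclidean balls. Further,
$\D_r=\{x\in\R^2:|x|<r\}$, $\D_r^+=\D_r\cap\{x_2\ge0\}$ and
$\Pi(x_1,x_2,y)=(x_1,x_2)$. Fix $\delta>0$.

\begin{definition}
An immersion $f\colon\Sigma\to\R^3$ is \emph{admissible} if
$f=\lambda\gamma+a$ and $\partial_\eta f=\NN\circ\gamma$ on $\partial\Sigma$ for
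some $\lambda\ge1$ and $a\in\R^3$, and if, with $\Gamma_f=\lambda\Gamma+a$,
\begin{equation}\label{eq:gap}
 \m(f,z)\le8\pi-\delta\quad\text{for }z\in\R^3,\qquad
 \m(f,z)\le4\pi-\delta\quad\text{for }z\in\Gamma_f .
\end{equation}
\end{definition}

An admissible immersion is an embedding, because $\theta<2$ everywhere and
$\theta<1$ on $\Gamma_f$. In Sections~\ref{sec:charts}
and~\ref{sec:parabolic}, the constants $C$ and $r_0$ depend only on
$\Gamma,\NN,\delta$, and $C_k$ may also depend on $k$. None depends on $\lambda$
or $a$. Since $\Gamma$ is smooth and compact and $\lambda\ge1$, all
$p,q\in\partial\Sigma$ with $|f(p)-f(q)|\le r_0$ satisfy
\begin{equation}\label{eq:curve}
 d_{\partial\Sigma}(p,q)\le2|f(p)-f(q)|,\qquad
 |\langle\partial_\eta f(p),f(p)-f(q)\rangle|\le C|f(p)-f(q)|^2 ,
\end{equation}
where $d_{\partial\Sigma}$ is the distance along the boundary.

\subsection{Construction of graph charts}

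For an interior point $p$, let $\Phi_p$ be a rigid motion taking $0$ to $f(p)$
and the direction $e_3$ to $\n(p)$. For $p\in\partial\Sigma$, let $c$ parametrize
$\Gamma_f$ by arclength with $c(0)=f(p)$, let $N(s)$ be the conormal at $c(s)$,
and put
\[
 \Phi_p(x_1,x_2,y)=c(x_1)-x_2N(x_1)+y\,c'(x_1)\times N(x_1).
\]
In both cases $D\Phi_p(0)$ is orthogonal, and $|D^k\Phi_p|\le C_k$ on the unit
ball for $k\ge1$. After decreasing $r_0$, the inverse $\Phi_p^{-1}$ is defined on
$B_{2r_0}(f(p))$ with uniform bounds. The next lemma adapts the charts of Langer
\cite{Lan}; a similar boundary version is in \cite[Appendix~A]{BS}.

\begin{lemma}\label{lem:charts}
Let $f$ be admissible with $|\A|\le1$, and let $0<r\le r_0$. Put
$G=\D_{(1-Cr)r}\supset\D_{r/2}$ if $d(p,\partial\Sigma)\ge r$, and $G=\D^+_{r/2}$
if $p\in\partial\Sigma$. In either case there is a diffeomorphism $\psi$ of $G$
onto an open subset of $U_r(p)$, changing lengths by a factor in $[1-Cr,1+Cr]$,
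such that
\[
 \psi(0)=p,\qquad f\circ\psi(x)=\Phi_p(x,u(x)),\qquad |Du|\le1 .
\]
In the second case $u=Du=0$ on $\{x_2=0\}$.
\end{lemma}

\begin{proof}
On $U_r(p)$ we have $|\n-\n(p)|\le r$. Also $(D\Phi_p^{-1})\circ f$ is within
$Cr$ of an orthogonal map sending $\n(p)$ to $\pm e_3$. Hence
$P=\Pi\circ\Phi_p^{-1}\circ f$ is a local diffeomorphism on $U_r(p)$ which changes
lengths by a factor $1+O(r)$. We obtain a smooth right inverse $\psi$ by lifting
segments, that is, by solving ordinary differential equations.

In the first case, lift the segment from $0$ to $x\in G$, starting at $p$. The
lift is shorter than $r$, so it neither leaves $U_r(p)$ nor meets
$\partial\Sigma$. In the second case, $P$ maps $\partial\Sigma\cap U_r(p)$ into
$\{x_2=0\}$ by \eqref{eq:curve}, and $dP(-\eta)=e_2$ there. Follow
$\partial\Sigma$ from $p$ to the point over $(x_1,0)$, and then lift the vertical
segment to $(x_1,x_2)$. The total length is at most $(1+Cr)r/\sqrt2<r$. The lift
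cannot return to $\partial\Sigma$, since the second component of $P$ is positive
along it.

Let $u$ be the third component of $\Phi_p^{-1}\circ f\circ\psi$. Then
$|Du|\le Cr$. Along the boundary the tangent plane is spanned by $c'$ and $N$,
which gives $u=Du=0$.
\end{proof}

We record three consequences. First,
\begin{equation}\label{eq:lower}
 \mu(U_r(p))\ge(1-Cr)\pi r^2\qquad\text{if }d(p,\partial\Sigma)\ge r .
\end{equation}
Second, $\psi(G\cap\D_s)$ contains $U_{s/2}(p)$ for $s\le r/2$, because a path
from $p$ which leaves this set has length at least $s/2$. Thus every point of
$\Sigma$ lies in $\psi(G\cap\D_{r/8})$ for a \emph{standard chart}, by which we
mean a boundary chart with $r=r_0$ or an interior chart with $r=r_0/16$. Third,
by \eqref{eq:Agraph}, bounds on $\A,\dots,\nabla^k\A$ and bounds on
$\|u\|_{C^{k+2}}$ imply each other.

\subsection{Embeddedness and compactness}

Compactness theorems for immersions without boundary are proved in
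\cite{Lan,Bre}. For admissible surfaces there is a direct argument.

\begin{proposition}\label{prop:compact}
Let $f_j$ be admissible, with parameters $\lambda_j,a_j$, and suppose that
$f_j(p_j)=0$, $|\A_{f_j}|\le1$ and $\sup_j\|\nabla^k\A_{f_j}\|_\infty<\infty$ for
every $k$. Assume that either {\rm(I)} $\lambda_j\to\infty$, or {\rm(II)}
$\lambda_j$ and $a_j$ do not depend on $j$. After passing to a subsequence, there
is a connected, orientable, properly embedded surface $M\ni0$ of genus zero, near
each point of which $f_j(\Sigma)$ is a single graph converging smoothly to $M$,
boundary included. Moreover:
\begin{enumerate}[(I)]
\item In the first case, $M$ is noncompact, and $\partial M$ is empty or a
straight line with constant conormal.
\item In the second case, $\partial M=M\cap\Gamma_{f_j}$ with the prescribed
conormal, and $(f_j,p_j)$ converges to the inclusion of $M$ with base point $0$.
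One can take $f_j\circ\phi_j=\id+u_j\n_M$ with $u_j=du_j=0$ on $\partial M$. If
$M$ is compact, then $\phi_j(M)=\Sigma$ for large $j$.
\end{enumerate}
\end{proposition}

The point is that two sheets cannot approach each other.

\begin{lemma}\label{lem:chord}
If $f$ is admissible, $|\A|\le1$ and $|f(p)-f(q)|\le1/C$, then
$d(p,q)\le C|f(p)-f(q)|$.
\end{lemma}

\begin{proof}
Write $S_R=f^{-1}(B_R(z))$ with $R\le r_0$. The boundary term in \eqref{eq:mono}
vanishes if $\dist(z,\Gamma_f)\ge R$. By \eqref{eq:curve}, it is $O(R)$ if
$z\in\Gamma_f$. In both cases $|\HH|\le2$ gives
$4(1-R)R^{-2}\mu(S_R)\le\m(f,z)+CR$. Put $\kappa=\delta/(8\pi)$. By
\eqref{eq:gap}, there is $R_0\le r_0/3$ such that, for $R\le R_0$,
\begin{equation}\label{eq:upper}
 \mu(S_R)\le(2-\kappa)\pi R^2\ \text{ if }\dist(z,\Gamma_f)\ge R,\qquad
 \mu(S_R)\le(1-\kappa)\pi R^2\ \text{ if }z\in\Gamma_f .
\end{equation}
By \eqref{eq:lower} we can fix $\varepsilon\in(0,\frac14)$ and decrease $R_0$ so
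that the following holds. If $|f(p)-z|<2\varepsilon R$ and
$d(p,\partial\Sigma)\ge(1-2\varepsilon)R$, then the subset
$U_{(1-2\varepsilon)R}(p)$ of $S_R$ has area greater than $(1-\kappa/2)\pi R^2$.
By \eqref{eq:upper}, $S_R$ contains no such ball if $z\in\Gamma_f$, and no two
disjoint ones if $\dist(z,\Gamma_f)\ge R$. Hence, for $R\le R_0$:
\begin{enumerate}[(i)]
\item if $\dist(f(p),\Gamma_f)<2\varepsilon R$, then $d(p,\partial\Sigma)<R$;
\item if $\dist(f(p),\Gamma_f)\ge R$ and $|f(p)-f(q)|<2\varepsilon R$, then
$d(p,q)<2R$.
\end{enumerate}
Now let $|f(p)-f(q)|=\varepsilon^2R$ with $0<R\le R_0$. If
$\dist(f(p),\Gamma_f)\ge\varepsilon R$, then (ii), with $\varepsilon R$ in place
of $R$, gives $d(p,q)<2\varepsilon R$. Otherwise (i) provides
$p',q'\in\partial\Sigma$ with $d(p,p'),d(q,q')<R$. Then $|f(p')-f(q')|<3R$, and
\eqref{eq:curve} gives $d(p,q)<8R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
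Pass to a subsequence along which $M_j=f_j(\Sigma)$ and $\Gamma_{f_j}$ converge
locally in the Hausdorff sense to closed sets $M_\infty$ and $\Gamma_\infty$, the
latter possibly empty. Given $z\in M_\infty$, choose $q_j$ with $f_j(q_j)\to z$.
We take $q_j\in\partial\Sigma$ if $z\in\Gamma_\infty$. Otherwise
$d(q_j,\partial\Sigma)$ is bounded below for large $j$. So
Lemma~\ref{lem:charts} gives charts at $q_j$ with a fixed radius $r$. By
Lemma~\ref{lem:chord}, there is a fixed ball about $z$ in which $M_j$ lies
entirely in the graph over $G\cap\D_{r/4}$. By the Arzel\`a--Ascoli theorem, the
maps $\Phi_{q_j}$ and the graph functions subconverge smoothly, and $M_\infty$
coincides in this ball with the limit graph. Cover $M_\infty$ by countably many
such balls and take a diagonal subsequence. It follows that $M_\infty$ is a
properly embedded surface with boundary $\Gamma_\infty$. Let $M$ be its component
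through $0$. Being proper, it is complete.

Next let $z$ be an interior point of $M$ or, in case (II), any point of $M$. In
case (II) we take $q_j$ and $\Phi_{q_j}$ independent of $j$ if $z\in\partial M$.
Let $F_j\to F$ be the graph parametrizations at $z$. Extend $F$ smoothly across
$\{x_2=0\}$ if necessary, and put $\Psi(x,y)=F(x)+y\n_F(x)$. On a small disk or
half-disk, $\Pi\circ\Psi^{-1}\circ F_j$ tends smoothly to the identity. In the
boundary case it equals the identity on $\{x_2=0\}$. By
Lemma~\ref{lem:identity}, near $z$ the surface $M_j$ is the graph over $M$ of a
normal field $v_j$ which tends smoothly to $0$ and vanishes on $\partial M$.

Here $v_j(x)$ is the only short normal vector with $x+v_j(x)\in M_j$, so the local
fields agree on overlaps for large $j$. Thus $v_j$ is eventually defined on any
given open set $K\Subset M\setminus\partial M$, and in case (II) on any given open
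$K\Subset M$. For large $j$, the map $\phi_j=f_j^{-1}\circ(\id+v_j)$ is a
diffeomorphism of $K$ onto an open subset of $\Sigma$ and respects boundaries.
Every compact subsurface of $M$ can be pushed into the interior, so $M$ is
orientable and has genus zero.

In case (I), suppose that $\Gamma_\infty\neq\emptyset$. The curvature of
$\Gamma_{f_j}$ and the derivative of its conormal are $O(1/\lambda_j)$, and the
first bound in \eqref{eq:curve} holds up to distance $\lambda_jr_0$. So
$\Gamma_\infty$ is a single line with constant conormal. If $M$ were compact, it
would have no boundary, and $\phi_j(M)$ would be a closed surface inside $\Sigma$,
which is impossible.

In case (II), pass to a subsequence so that $\phi_j$ is defined on
$\hat\Omega_j=M\cap B_j(0)$. We have $\phi_j(0)=p_j$. Since $\phi_j$ is almost
isometric on the precompact ball $U_{2R}(0)\subset M$, its image eventually
contains $U_R(p_j)$. This verifies Definition~\ref{def:conv}. Writing
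$v_j=u_j\n_M$, we have $du_j=0$ on $\partial M$ because the tangent planes agree
there. If $M$ is compact, then $\phi_j(M)$ is open and closed in $\Sigma$.
\end{proof}

\section{Parabolic smoothing and continuation of the Willmore flow}
\label{sec:parabolic}

Recall the quantity $\Lambda$ from \eqref{eq:Lambda}.

\begin{theorem}[Smoothing]\label{thm:smoothing}
Let $f\colon[-1,0]\times\Sigma\to\R^3$ be a smooth family of admissible immersions
with time-independent boundary values, $\partial_tf=\V\n$ and $\Lambda\le1$. Then,
at $t=0$,
\[
 |\nabla^k\A|\le C_k\quad\text{for all }k,\qquad
 |\V|^5\le C\big(\W(f(-1))-\W(f(0))\big).
\]
\end{theorem}

\begin{proof}
Take a standard chart $\psi$ of $f(0)$, with ambient map $\Phi$ and radius $r$.
From $\Lambda\le1$ we get $|\partial_tf|\le C$ and $|\partial_t\,df(v)|\le C|df(v)|$
for all tangent vectors $v$. Hence, for small $|t|$, the map
$\Pi\circ\Phi^{-1}\circ f(t)\circ\psi$ is $C|t|$-close to the identity in $C^1$.
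In a boundary chart it is the identity on $\{x_2=0\}$. By
Lemma~\ref{lem:identity}, there is a uniform $\tau>0$ such that, for
$-\tau\le t\le0$, this piece of $f(t)$ contains a graph $\Phi(x,u(t,x))$ over
$G\cap\D_{r/4}$ with $|Du|\le2$. The smooth function $u$ solves \eqref{eq:graph}.
In a boundary chart, $u=Du=0$ on $\{x_2=0\}$.

By \eqref{eq:Agraph} and $\Lambda\le1$, we have $\|u(t)\|_{C^5}\le C$. The
equation then gives $\|\partial_tu(t)\|_{C^1}\le C$. Interpolating,
\[
 \|u(t)-u(t')\|_{C^k}\le C|t-t'|^{(5-k)/4}\qquad\text{for }1\le k\le4 .
\]
Using the equation once more for $\partial_tu$, we see that $u$ is bounded in the
parabolic H\"older space $\mathcal C^{9/2}$. By Corollary~\ref{cor:bootstrap}, all
derivatives of $u$ are bounded on $[-\tau/2,0]\times(G\cap\D_{r/6})$. This proves
the first assertion.

In particular, $\V$ is a bounded, uniformly Lipschitz function of $(t,x)$ on this
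set. If $|\V(0,x)|=v$ with $x\in G\cap\D_{r/8}$, then $|\V|\ge v/2$ on a
space-time region of volume at least $v^3/C$. So
$v^5\le C\int_{-1}^0\int_\Sigma\V^2\dd\mu\dd t$, and \eqref{eq:energy} gives the
second assertion.
\end{proof}

\begin{proposition}[Continuation]\label{prop:continue}
Let $f$ solve \eqref{eq:flow} on $[0,T)$ with $T<\infty$ and $f_0$ admissible. If
each $\nabla^k\A$ is bounded on $[0,T)\times\Sigma$, then $f$ is not maximal.
\end{proposition}

We first recall a standard argument \cite{Ham,KS02}, which will also be used with
$T=\infty$.

\begin{lemma}\label{lem:limit}
Let $f$ solve \eqref{eq:flow} on $[0,T)$, $T\le\infty$. Suppose that, for every
$k$, the tensor $\nabla^k\A$ is bounded and
$\int_0^T\|\nabla^k\V\|_\infty\dd t<\infty$. Then $f(t)$ converges in
$C^\infty(\Sigma,\R^3)$ to an immersion as $t\to T$.
\end{lemma}

\begin{proof}
Since $\partial_tg=-2\V\A$, the metrics $g(t)$ are uniformly equivalent. Let
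$\mathsf C$ denote the Christoffel symbols in the fixed coordinates of
$\Sigma\subset\R^2$. Both $S=\V\n$ and the tensor $S=\partial_t\mathsf C$, which is
linear in $\nabla(\V\A)$, satisfy $\int_0^T\|\nabla^kS\|_\infty\dd t<\infty$ for
all $k$. The coordinate derivative $D^kS$ is a linear combination of
$S,\dots,\nabla^kS$ with coefficients polynomial in
$\mathsf C,\dots,D^{k-1}\mathsf C$. By induction, every $D^k\mathsf C$ is bounded.
Hence $\int_0^T\|D^k\partial_tf\|_\infty\dd t<\infty$ for every $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:continue}]
By Lemma~\ref{lem:limit} and the equation, $f$ extends smoothly to
$[0,T]\times\Sigma$. By \eqref{eq:energy} and \eqref{eq:mWB}, $f_*=f(T)$ is
admissible and hence embedded. Extend $f_*$ slightly beyond $\Sigma$. Then
$\Phi(x,y)=f_*(x)+y\n_*(x)$ is a diffeomorphism near $\Sigma\times\{0\}$. For $t$
in a short interval $[T_0,T]$, the map $\Xi_t=\Pi\circ\Phi^{-1}\circ f(t)$ is
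$C^1$-close to the identity and fixes $\partial\Sigma$. By
Lemma~\ref{lem:identity} it is a diffeomorphism of $\Sigma$. Thus
$f(t)=\Phi(\cdot,u(t))\circ\Xi_t$, where $u$ is a smooth solution of
$\partial_tu+\mathcal Q(u)=0$ with $u=Du=0$ on $\partial\Sigma$; see
\eqref{eq:graph}.

We continue $u$ by a time-shift argument of the kind used by Hamilton \cite{Ham}.
Seeley's reflection formula \cite{See}, applied in $t$, extends $u$ to a smooth
function $\bar u$ on $[T_0,T_1]\times\Sigma$, for some $T_1>T$, with the same
homogeneous boundary conditions. The error $h=\partial_t\bar u+\mathcal Q(\bar u)$
is smooth and vanishes for $t\le T$. Use the spaces of Theorem~\ref{thm:schauder}
on $[T,T_1]\times\Sigma$. The map
\[
 \mathcal N(v)=\partial_t(\bar u+v)+\mathcal Q(\bar u+v)
\]
is $C^1$ from a neighborhood of $0\in X^{9/2}$ to $Y^{1/2}$. It satisfies
$\mathcal N(0)=h$, and $\mathcal N'(0)$ is an isomorphism by that theorem. Since
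$h(\cdot-\varepsilon)\to h$ in $Y^{1/2}$ as $\varepsilon\searrow0$, the inverse
function theorem gives $v$ with $\mathcal N(v)=h(\cdot-\varepsilon)$ for some
$\varepsilon\in(0,T_1-T)$. Extend $v$ by zero to $t\le T$. Then $\bar u+v$ extends
$u$ and solves \eqref{eq:graph} up to time $T+\varepsilon$. It is smooth by
Corollary~\ref{cor:bootstrap}.

Let $F=\Phi(\cdot,\bar u+v)$, and let $Z$ be the vector field on $\Sigma$ for
which $dF(Z)$ is the tangential part of $\partial_tF$. It vanishes on
$\partial\Sigma$. For $t\le T$ we have $\partial_t\Xi=-Z\circ\Xi$, because $f$
moves normally. Continue $\Xi$ by this equation. Then $F(t)\circ\Xi_t$ extends $f$
as a smooth solution of \eqref{eq:flow}.
\end{proof}

\section{Rigidity of blow-ups and asymptotic behavior}\label{sec:main}

\subsection{Rigidity: A Liouville theorem for Dirichlet Willmore blow-ups}

\begin{proposition}\label{prop:rigid}
Let $M\subset\R^3$ be a connected, orientable, noncompact, properly embedded
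Willmore surface of genus zero with $\int_M|\A|^2\dd\mu<\infty$. Suppose that
either
\begin{enumerate}[(a)]
\item $\partial M=\emptyset$ and $\m(M,0)<8\pi$, or
\item $\partial M=\R e_1$, the outer conormal is $-e_2$, and $\m(M,0)<4\pi$.
\end{enumerate}
Then $\A\equiv0$.
\end{proposition}

Case (a) is the argument of Kuwert and Sch\"atzle. It rests on the following
results, in which $I_z(x)=(x-z)/|x-z|^2$.

\begin{theorem}\label{thm:KSB}
\begin{enumerate}[(i)]
\item {\rm\cite[Lemma~4.3]{KS04}} Let $M\subset\R^3$ be a connected, noncompact,
properly embedded Willmore surface without boundary such that
$\int_M|\A|^2\dd\mu<\infty$ and
$\lim_{R\to\infty}\mu(M\cap B_R(0))/(\pi R^2)<2$. If $z\notin M$, then
$I_z(M)\cup\{0\}$ is a smooth closed Willmore surface of the same genus as $M$.
\item {\rm\cite{Bry}} A Willmore sphere in $\R^3$ with energy less than $8\pi$ is
round.
\end{enumerate}
\end{theorem}

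\begin{lemma}\label{lem:interior}
Let $f$ be a proper Willmore immersion of a connected, orientable, noncompact
surface of genus zero without boundary. If $\int|\A|^2\dd\mu<\infty$ and
$\m(f,0)<8\pi$, then $\A\equiv0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mono}, $\m(f,z)=\W(f)+4\pi\theta_\infty<8\pi$ for every $z$,
where $\theta_\infty$ is the density at infinity. So $f$ is an embedding and
$\theta_\infty<2$. Take $z$ outside its image. By Theorem~\ref{thm:KSB}(i),
inversion at $z$ produces a smooth Willmore sphere through $0$. Inversion
multiplies the area element by $|f-z|^{-4}$ and turns $\HH$ into
$\pm(|f-z|^2\HH+4\langle f-z,\n\rangle)$. The sphere therefore has energy
$\mathcal D(f,z)<8\pi$ and is round. Inverting back gives a plane.
\end{proof}

\begin{lemma}\label{lem:H}
In case (b) of Proposition~\ref{prop:rigid}, $\HH=0$ on $\partial M$.
\end{lemma}

\begin{proof}
Let $\nu=\langle\n,e_2\rangle$, and let $\xi$ be the tangential part of $e_2$.
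Then
\[
 \nabla\nu=-\A\xi,\qquad \dv\xi=\HH\nu,\qquad
 \Delta\nu=-\langle\nabla\HH,\xi\rangle-|\A|^2\nu .
\]
Hence the field
\[
 J=\nu\nabla\HH-\HH\nabla\nu-\tfrac12\HH^2\xi
  =\nabla(\nu\HH)+2\HH\A\xi-\tfrac12\HH^2\xi
\]
satisfies $\dv J=\nu(\Delta\HH+|\A^0|^2\HH)=0$. On $\partial M$ we have $\nu=0$,
$\xi=-\eta$ and $\A(e_1,e_1)=0$, so that $\A(\eta,\eta)=\HH$ and
$\langle J,\eta\rangle=-\frac12\HH^2$.

Let $\chi$ be the restriction to $M$ of a standard cutoff which equals $1$ on
$B_R(0)$ and is supported in $B_{2R}(0)$. Then $|\nabla\chi|\le C/R$ and
$|\Delta\chi|\le C/R^2+C|\HH|/R$. Apply the divergence theorem to $\chi J$, and
integrate the term $\nabla(\nu\HH)$ by parts. This creates no further boundary
term, since $\nu=0$ on $\partial M$. We obtain
\begin{align*}
 \frac12\int_{\partial M}\chi\HH^2\dd s
 &=\int_M\Big(\nu\HH\,\Delta\chi
   -\big\langle\nabla\chi,\,2\HH\A\xi-\tfrac12\HH^2\xi\big\rangle\Big)\dd\mu\\
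 &\le\frac CR\,\|\A\|_{L^2}^2
   +\frac C{R^2}\,\mu\big(M\cap B_{2R}(0)\big)^{1/2}\|\A\|_{L^2}.
\end{align*}
By Lemma~\ref{lem:mono}, $M$ has quadratic area growth. So the right-hand side
tends to zero as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Case (a) is Lemma~\ref{lem:interior}. In case (b) we reflect, following
\cite{BS}. A general reflection theorem is proved in \cite{KL}, but here a direct
check suffices. Near a boundary point, $M$ is the Euclidean graph of a function
$u$ on $\{x_2\ge0\}$ with $u=Du=0$ on $\{x_2=0\}$. Lemma~\ref{lem:H} gives
$D^2u=0$ there. At these points the Willmore equation reduces to
$(\partial_1^2+\partial_2^2)^2u=0$, by the remark following \eqref{eq:graph}.
Hence also $\partial_2^4u=0$. It follows that the extension
$u(x_1,-x_2)=-u(x_1,x_2)$ is of class $C^5$. Its graph is invariant under the
rotation $\varrho$ by $\pi$ about $\R e_1$, so it solves the Willmore equation. It
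is smooth by Corollary~\ref{cor:bootstrap}, applied to a time-independent
solution.

Gluing $M$ and $\varrho M$ along $\R e_1$ thus gives a proper Willmore immersion
$\tilde f$ of the double of $M$, with $\A\in L^2$ and
$\m(\tilde f,0)=2\m(M,0)<8\pi$. Every compact subset of the double lies in two
copies of a compact connected planar subsurface of $M$, glued along one boundary
arc. Such a union is planar, so the double is orientable and has genus zero. Now
apply Lemma~\ref{lem:interior}.
\end{proof}

\subsection{Exclusion of blow-ups}

\begin{proposition}\label{prop:global}
Let $f$ be a maximal solution of \eqref{eq:flow} with $f_0$ admissible. Then
$T=\infty$, every $\nabla^k\A$ is bounded on $[0,\infty)\times\Sigma$, and
$\|\V(t)\|_\infty\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:energy} and \eqref{eq:mWB}, each $f(t)$ is admissible. The geodesic
curvature of $\partial\Sigma$ is fixed by \eqref{eq:bc}, so the Gauss--Bonnet
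theorem bounds $\int|\A|^2\dd\mu=4\W-2\int K\dd\mu$ uniformly in time.

Suppose that $\Lambda$ is unbounded. Choose $t_j\to T$ and $p_j$ with
\[
 \lambda_j:=\Lambda(t_j,p_j)=\max_{[0,t_j]\times\Sigma}\Lambda\longrightarrow\infty,
\]
and, for large $j$, put
\[
 f_j(t)=\lambda_j\big(f(t_j+\lambda_j^{-4}t)-f(t_j,p_j)\big),\qquad -1\le t\le0 .
\]
These flows satisfy the hypotheses of Theorem~\ref{thm:smoothing}, with
$\Lambda_{f_j}(0,p_j)=1$. Their energy loss tends to zero, since $\W(f(t))$ has a
limit as $t\to T$. Hence $\V_{f_j(0)}\to0$ uniformly, and
Proposition~\ref{prop:compact}(I) applies to $f_j(0)$. The limit $M$ is a Willmore
surface with $\int_M|\A|^2\dd\mu<\infty$ and $\Lambda_M(0)=1$.

If $\partial M=\emptyset$, put $z_j=z=0$. Otherwise take $z\in\partial M$ and
$z_j\in\Gamma_{f_j}$ with $z_j\to z$. For large $j$ we have
$\theta(M,z)=\theta(f_j(0),z_j)$, the common value being $1$ or $\frac12$
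respectively. The integrand of $\mathcal D$ is nonnegative and converges locally
uniformly on $M\setminus\{z\}$. Therefore
\[
 \m(M,z)\le\liminf_{j\to\infty}\m(f_j(0),z_j)\le
 \begin{cases}8\pi-\delta&\text{if }\partial M=\emptyset,\\
 4\pi-\delta&\text{if }\partial M\ne\emptyset.\end{cases}
\]
After a rigid motion, Proposition~\ref{prop:rigid} shows that $M$ is flat. This
contradicts $\Lambda_M(0)=1$.

So $\Lambda$ is bounded. Fix $\lambda\ge\max\{1,\sup\Lambda\}$ with
$\lambda^{-4}<T$, and apply Theorem~\ref{thm:smoothing} to
$\lambda f(t+\lambda^{-4}\,\cdot\,)$ for each $t\in[\lambda^{-4},T)$. This bounds
all $\nabla^k\A$. Proposition~\ref{prop:continue} now gives $T=\infty$, and the
second estimate of Theorem~\ref{thm:smoothing} gives $\|\V(t)\|_\infty\to0$.
\end{proof}

In particular, let $t_j\to\infty$ and $p_0\in\partial\Sigma$. After a fixed
dilation and translation, Proposition~\ref{prop:compact}(II) applies to
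$(f(t_j),p_0)$. Undoing this normalization, we obtain a subsequential limit $M$
which is a Willmore surface with bounded curvature and with
$\gamma(p_0)\in\partial M$. We call $M$ a \emph{limit surface} of the flow.

\subsection{Convergence and proof of the main result}

\begin{proposition}\label{prop:converge}
If the flow in Proposition~\ref{prop:global} is bounded, then $f(t)$ converges in
$C^\infty(\Sigma,\R^3)$ to a Willmore immersion.
\end{proposition}

We use the following form of the \L ojasiewicz--Simon inequality
\cite[Theorem~2]{FM}; see also \cite{Sim83,Chi}.

\begin{theorem}\label{thm:LS}
Let $X$ be a Banach space embedded continuously and densely in a Hilbert space
$\mathcal H$. Let $\mathcal E$ be a $C^2$ function near $0\in X$ with
$\mathcal E'(u)v=(\mathcal G(u),v)_{\mathcal H}$, where $\mathcal G$ is a real
analytic map into $\mathcal H$. Suppose that $\mathcal G(0)=0$ and that
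$\mathcal G'(0)\colon X\to\mathcal H$ is Fredholm of index zero. Then there are
$\vartheta\in(0,\frac12]$ and $C$ such that
$|\mathcal E(u)-\mathcal E(0)|^{1-\vartheta}\le C\|\mathcal G(u)\|_{\mathcal H}$
for all $u$ near $0$.
\end{theorem}

\begin{lemma}\label{lem:LS}
Let $f_*\colon\Sigma\to\R^3$ be a smooth Willmore immersion. There are
$\vartheta\in(0,\frac12]$ and $C$ such that $F=f_*+u\n_*$ satisfies
\[
 |\W(F)-\W(f_*)|^{1-\vartheta}\le C\|\V_F\|_{L^2(\mu_F)}
\]
whenever $u=Du=0$ on $\partial\Sigma$ and $\|u\|_{W^{4,2}}$ is sufficiently small.
\end{lemma}

\begin{proof}
Take $X=W^{4,2}(\Sigma)\cap W_0^{2,2}(\Sigma)$, $\mathcal H=L^2(\Sigma,\mathrm dx)$
and $\mathcal E(u)=\W(F)$. Variations in $X$ produce no boundary terms, so
\[
 \mathcal G(u)=-\V_F\,\langle\n_F,\n_*\rangle\sqrt{\det g_F}.
\]
Two differentiations of $\HH_F$ give an expression which is affine in
$(D^3u,D^4u)$. More precisely, each term of $\mathcal G(u)$ is a product of a fixed
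smooth function, an integer power of $\sqrt{\det g_F}$, a monomial in
$(u,Du,D^2u)$, and at most one derivative of $u$ of order three or four. Since
$X\hookrightarrow C^2(\Sigma)$, the map $\mathcal G$ is analytic near $0$, and so
is $\mathcal E$. By \eqref{eq:graph}, $\mathcal G'(0)$ differs from
$\frac12\sqrt{\det g_*}\,\Delta_{g_*}^2$ by an operator of order at most three,
which is compact from $X$ to $\mathcal H$. The clamped bilaplacian is an
isomorphism from $X$ to $\mathcal H$, so $\mathcal G'(0)$ is Fredholm of index
zero. Finally, $\|\mathcal G(u)\|_{\mathcal H}\le C\|\V_F\|_{L^2(\mu_F)}$, and
Theorem~\ref{thm:LS} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converge}]
Put $E(t)=\W(f(t))-\lim_{s\to\infty}\W(f(s))$ and $v(t)=\|\V(t)\|_{L^2(\mu)}$, so
that $E'=-v^2$. If $E$ vanishes at some time, the flow is stationary from then on.
So assume that $E>0$. We claim that, for some $\vartheta\in(0,\frac12)$,
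\begin{equation}\label{eq:uniformLS}
 E(t)^{1-\vartheta}\le v(t)\qquad\text{for all large }t .
\end{equation}
Otherwise there are $t_j\to\infty$ with $v(t_j)<E(t_j)^{1-1/j}$. Along a
subsequence we obtain a limit surface $M$, which is bounded and hence compact. By
Proposition~\ref{prop:compact}(II), $M$ is diffeomorphic to $\Sigma$, and
$f(t_j,\Sigma)$ is the normal graph over $M$ of a function $u_j$ which tends
smoothly to $0$, with $u_j=du_j=0$ on $\partial M$. In particular,
$E(t_j)=\W(f(t_j))-\W(M)$. Lemma~\ref{lem:LS} gives $\vartheta'>0$ with
$E(t_j)^{1-\vartheta'}\le Cv(t_j)<CE(t_j)^{1-1/j}$. This is impossible, since
$E(t_j)\to0$.

Put $\beta=(1-\frac32\vartheta)/(1-\vartheta)\in(0,1)$. By \eqref{eq:uniformLS},
for large $t$,
\[
 -\frac{\mathrm d}{\mathrm dt}E^{\vartheta/2}
 =\frac\vartheta2\,E^{\vartheta/2-1}v^2\ge\frac\vartheta2\,v^\beta ,
\]
and so $\int_0^\infty v^\beta\dd t<\infty$. After a fixed dilation, $f(t)$ is
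covered by standard charts in which all derivatives of $\V$ and of the metric are
bounded uniformly in $t$. Interpolation between $L^2$ and $C^\ell$, with $\ell$
large in terms of $k$ and $\beta$, gives $\|\nabla^k\V(t)\|_\infty\le C_kv(t)^\beta$.
Lemma~\ref{lem:limit} now yields smooth convergence to an immersion, which is
Willmore because $\V\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A proper immersion of a noncompact surface is unbounded, so (a) forces $f$ to be
unbounded. On the other hand, convergence as in (b), even up to
reparametrization, forces $f$ to be bounded. Hence the two cases exclude each
other.

If $\W(f(t))$ is constant, then $f(t)=f_0$ by \eqref{eq:energy}, so $T=\infty$ and
(b) holds. Otherwise choose $s$ with $\delta:=\W(f_0)-\W(f(s))>0$. By
\eqref{eq:threshold} and \eqref{eq:mWB}, $f(s)$ is admissible.
Proposition~\ref{prop:global}, applied to $f(s+\cdot)$, gives $T=\infty$ and the
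curvature bound.

If $f$ is bounded, Proposition~\ref{prop:converge} gives (b), since
\eqref{eq:bc} passes to the limit. If $f$ is unbounded, choose $t_j\nearrow\infty$
with $\max_\Sigma|f(t_j)|\to\infty$, and let $M$ be a limit surface of this
sequence. If $M$ were compact, then $\phi_j(M)=\Sigma$, and the maps $f(t_j)$
would be uniformly bounded along the subsequence. So $M$ is noncompact, and its
inclusion has all the properties in (a).

Finally, suppose that $\W(f_0)\le4\pi$. We argue as in \cite{NP,BS}. For $t\ge s$
and $z\in f(t,\Sigma)\setminus\Gamma$, identity \eqref{eq:mWB} gives
\[
 4\pi\le\m(f(t),z)\le4\pi-\delta+\frac{2\mathcal H^1(\Gamma)}{\dist(z,\Gamma)} .
\]
Thus $\dist(z,\Gamma)\le2\mathcal H^1(\Gamma)/\delta$, so $f$ is bounded and (b)
holds.
\end{proof}

\appendix

\section{Graphs and linear parabolic theory}\label{app:graph}

\subsection{The graph equation}

Let $\Phi(x,y)$, with $x\in\R^2$ and $y\in\R$, be a smooth local diffeomorphism
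into $\R^3$. The graph $F(x)=\Phi(x,u(x))$ is an immersion. Its metric $g$, its
normal $\n$, and the function
\[
 \omega=\langle\partial_y\Phi,\n\rangle=\pm\frac{\det D\Phi}{\sqrt{\det g}}\ne0
\]
depend smoothly on $(x,u,Du)$. Differentiating $F$ twice, and then differentiating
covariantly, gives
\begin{equation}\label{eq:Agraph}
 \nabla^k\A=\omega D^{k+2}u+b_k(x,u,\dots,D^{k+1}u)
\end{equation}
with smooth functions $b_k$. Consequently $\V_F=-\omega\mathcal Q(u)$, with
$\mathcal Q$ as below. If $u$ depends on time, then
$\langle\partial_tF,\n\rangle=\omega\,\partial_tu$. So $F$ has normal velocity
$\V_F$ if and only if
\begin{equation}\label{eq:graph}
 \partial_tu+\mathcal Q(u)=0,\qquad
 \mathcal Q(u)=\tfrac12g^{ij}g^{kl}\partial_{ijkl}u+b(x,u,Du,D^2u,D^3u).
\end{equation}
On bounded sets of arguments, the smooth functions appearing here are controlled
by the derivatives of $\Phi$ and a lower bound for $|\det D\Phi|$. If $\Phi$ is a
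rigid motion, then $\A=\omega D^2u$, and every term of $b$ contains a factor
$D^2u$.

\begin{lemma}\label{lem:identity}
Let $P$ be a smooth map into $\R^2$ which is sufficiently $C^1$-close to the
identity.
\begin{enumerate}[(a)]
\item If $P$ is defined on $\D_{2r}$, it is a diffeomorphism onto an open set
containing $\D_r$.
\item If $P$ is defined on $\D_{2r}^+$ and fixes $\{x_2=0\}$ pointwise, it is a
diffeomorphism onto a relatively open subset of $\{x_2\ge0\}$ containing
$\D_r^+$.
\item If $P$ is defined on $\Sigma$ and fixes $\partial\Sigma$ pointwise, it is a
diffeomorphism of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $w=P-\id$ by odd reflection in (b), and by zero to $\R^2$ in (c). Then $w$
is small and has a small Lipschitz constant. So $\id+w$ is injective, and the
contraction principle solves $x+w(x)=x'$ for $x'\in\D_r$, respectively for all
$x'\in\R^2$. In (b), the bound $|w|\le|x_2|/2$ shows that the sign of $x_2$ is
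preserved. In (c), the complement of $\Sigma$ is fixed pointwise.
\end{proof}

\subsection{Schauder estimates}

For noninteger $s>0$, let $\mathcal C^s$ be the parabolic H\"older space of order
$s$ in $x$ and $s/4$ in $t$. Let $\Omega\subset\R^2$ be a compact smooth domain.
Denote by $Y^s$ the functions on $[t_0,t_1]\times\Omega$ whose extension by zero
to $t<t_0$ is of class $\mathcal C^s$. Let $X^s$, for $s>1$, consist of those
$v\in Y^s$ with $v=Dv=0$ on $\partial\Omega$. The following is the case of
\cite[Theorem~4.9]{Sol} with Dirichlet conditions and zero initial data.

\begin{theorem}\label{thm:schauder}
Let
$L=\partial_t+\frac12g^{ij}g^{kl}\partial_{ijkl}+\sum_{|\alpha|\le3}c_\alpha\partial^\alpha$
have coefficients in $\mathcal C^s$, with $(g^{ij})$ uniformly positive definite.
Then $L\colon X^{s+4}\to Y^s$ is an isomorphism. The norm of its inverse is
bounded in terms of $\Omega$, $t_1-t_0$, $s$, the ellipticity constant and the
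$\mathcal C^s$ norms of the coefficients.
\end{theorem}

\begin{corollary}\label{cor:bootstrap}
Let $G$ be $\D_r$, $\D_r^+$ or $\Sigma$, and let $u\in\mathcal C^{9/2}$ solve
\eqref{eq:graph} on $(t_0,t_1]\times G$. Suppose that $u=Du=0$ on $\{x_2=0\}$ in
the second case, and on $\partial\Sigma$ in the third. Then $u$ is smooth. On each
compact subset of $(t_0,t_1]\times G$, its derivatives are bounded in terms of
this subset, the domain, $\|u\|_{\mathcal C^{9/2}}$ and the bounds for $\Phi$.
\end{corollary}

\begin{proof}
Suppose that $u$ is locally of class $\mathcal C^s$ for a half-integer
$s\ge\frac92$. Let $\zeta$ be a cutoff with compact support in $(t_0,t_1]\times G$.
Choose a compact smooth domain $\Omega\subset G$ containing its spatial support,
such that $\partial\Omega$ meets this support only where $u=Du=0$ is prescribed.
Take the initial time slightly larger than $t_0$. For
$L=\partial_t+\frac12g^{ij}g^{kl}\partial_{ijkl}$ we have
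\[
 L(\zeta u)=-\zeta b+[L,\zeta]u\in Y^{s-3},
\]
since the right-hand side involves at most three derivatives of $u$. By
Theorem~\ref{thm:schauder}, using existence in $X^{s+1}$ and uniqueness in $X^s$,
we get $\zeta u\in X^{s+1}$ with an estimate. Now iterate.
\end{proof}

\section{The monotonicity formula with boundary}\label{app:mono}

The following is Simon's formula \cite{Sim93} in the notation \eqref{eq:m}. See
\cite{NP} for the boundary term and \cite[Appendix~A]{KS04} for the behavior at
infinity.

\begin{lemma}\label{lem:mono}
Let $f\colon S\to\R^3$ be a smooth proper immersion and $z\in\R^3$. Put $x=f-z$ and
$S_R=\{|x|<R\}$, and let $\mathcal D_R$ be the part of the integral
$\mathcal D(f,z)$ taken over $S_R$. Then
\begin{equation}\label{eq:mono}
\begin{split}
 4\pi\theta(f,z)+\mathcal D_R
 &=\frac{4\mu(S_R)}{R^2}+\frac14\int_{S_R}\HH^2\dd\mu
   +\frac2{R^2}\int_{S_R}\HH\langle x,\n\rangle\dd\mu\\
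 &\quad+2\int_{\partial S\cap S_R}\Big(\frac1{|x|^2}-\frac1{R^2}\Big)
   \langle x,\partial_\eta f\rangle\dd s .
\end{split}
\end{equation}
In particular, \eqref{eq:mWB} holds if $S=\Sigma$ and $f$ satisfies \eqref{eq:bc}.

Suppose instead that $\W(f)$ and $\m(f,z)$ are finite and that
$\langle x,\partial_\eta f\rangle=0$ on $\partial S$. Then
$\theta_\infty=\lim_{R\to\infty}\mu(S_R)/(\pi R^2)$ exists, and
$\m(f,z)=\W(f)+4\pi\theta_\infty$. If $\partial S=\emptyset$, the last identity
then holds for every centre.
\end{lemma}

\begin{proof}
Insert $Z=(\max\{|x|,\varepsilon\}^{-2}-R^{-2})_+\,x$ into
\[
 \int_S\dv_SZ\dd\mu=-\int_S\HH\langle Z,\n\rangle\dd\mu
 +\int_{\partial S}\langle Z,\partial_\eta f\rangle\dd s .
\]
We have $\dv_Sx=2$ and $\dv_S(x/|x|^2)=2\langle x,\n\rangle^2/|x|^4$. Near each
preimage of $z$, both $\langle x,\n\rangle$ and $\langle x,\partial_\eta f\rangle$
are $O(|x|^2)$, and $\mu(S_\varepsilon)/\varepsilon^2\to\pi\theta(f,z)$. Letting
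$\varepsilon\to0$, multiplying by two and completing the square gives
\eqref{eq:mono}. If $S$ is compact, let $R\to\infty$ to obtain \eqref{eq:mWB}.

Under the remaining hypotheses the boundary term vanishes. Put
$\alpha(R)=\mu(S_R)/R^2$. For $R'<R$, the third term on the right of
\eqref{eq:mono} is at most
\[
 C(R')R^{-2}+2\alpha(R)^{1/2}\|\HH\|_{L^2(S\setminus S_{R'})}
\]
in absolute value. Fixing $R'$ shows that $\alpha(R)$ is bounded as $R\to\infty$.
Letting first $R$ and then $R'$ tend to infinity shows that this term tends to
zero. So $\alpha(R)$ converges, and the identity follows. The limit of $\alpha(R)$
does not depend on the centre. If $\partial S=\emptyset$, the same passage to the
limit therefore applies at every centre.
\end{proof}

\end{document}
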